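\documentclass[aps,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb,bm,hyperref}
\allowdisplaybreaks[1]

\newcommand\+{\dagger}
\newcommand\up{\uparrow}
\newcommand\down{\downarrow}
\newcommand\eps{\epsilon}
\newcommand\x{{\bm{x}}}
\newcommand\y{{\bm{y}}}
\newcommand\E{\mathcal{E}}
\newcommand\MF{\mathrm{MF}}
\newcommand\Tr{\mathrm{Tr}}

\begin{document}

\title{Two-dimensional Fermi gas in antiparallel magnetic fields\\ beyond the mean-field approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the ground-state energy of an attractive two-dimensional Fermi gas in antiparallel magnetic fields exactly through second order in the dimensionless coupling $\lambda$, for any filling of any Landau level $N$.
The expansion is proved in the thermodynamic limit at a fixed Landau-level cutoff, and its renormalized coefficients have finite limits for which we give explicit formulas.
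We find that the mean-field phase diagram is not recovered at weak coupling.
The compressible region between two quantum spin Hall plateaus is displaced from the Landau level, and its width in units of the cyclotron frequency is $C_N\lambda^2$ instead of $\lambda$.
The coefficient $C_N$ is positive for every $N$, with $C_0=\frac12\ln2$, which excludes phase separation at this order.
We also show that magnetic catalysis survives fluctuations: local correlations converge to those of a uniform paired state with a pair field linear in $\lambda$.
\end{abstract}

\maketitle

\section{Introduction}
Ultracold atoms offer independent control over the strength of interactions, the dimensionality of space, and the gauge fields felt by the particles~\cite{Bloch:2008,Goldman:2014}.
The gauge fields can even depend on spin, and magnetic fields of opposite signs for two spin components have been engineered both in the continuum and in optical lattices~\cite{Beeler:2013,Aidelsburger:2013}.
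Fermions in two dimensions (2D) then occupy time-reversed Landau levels.
They form a quantum spin Hall (QSH) insulator when the levels are full, while an attraction can pair them when a level is partially filled.

The zero-temperature phase diagram of this system was obtained by Anzai and Nishida within the mean-field approximation~\cite{Anzai:2017}.
At weak coupling they found a superfluid window centered on each Landau level, whose width and pairing gap are both linear in the coupling.
They left the role of fluctuations open.
Later studies of the model with population imbalance~\cite{Anzai:2019} and with an additional ordinary magnetic field~\cite{Xu:2026} also employed the mean-field approximation.

Fluctuations cannot be dismissed even at weak coupling.
When the problem is projected onto one Landau level, it maps to a quantum Hall ferromagnet, for which the Bardeen-Cooper-Schrieffer (BCS) state is an exact ground state~\cite{Peotta:2015}.
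Its energy is linear in the density because of an emergent SU(2) symmetry~\cite{Tovmasyan:2016}, so that the uniform paired state has the same energy density as a phase-separated mixture of two insulators.
The choice between them is made by virtual transitions to other levels.
This mechanism goes back to the work of Lerner and Lozovik on electrons and holes with Coulomb interactions in a strong magnetic field~\cite{Lerner:1981}.
For attractive Hubbard models it was identified by Tovmasyan \textit{et al.}, who computed the resulting compressibility in a one-dimensional ladder with two flat bands~\cite{Tovmasyan:2016}.

Does Landau-level mixing select the paired state in our system, and how much of the mean-field phase diagram remains?
We answer these questions at weak coupling for all Landau levels.
Because the unperturbed ground state is macroscopically degenerate and the first-order Hamiltonian is gapless, ordinary perturbation theory does not control the thermodynamic limit.
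We therefore derive upper and lower bounds on the energy that agree through second order.
The resulting equation of state is Eq.~(\ref{eq:eos}), and the phase boundaries are Eq.~(\ref{eq:boundary}).

Throughout, $\hbar=1$, $\ell_B\equiv1/\sqrt B$, $\omega_B\equiv B/m$, and $\rho\equiv B/2\pi$.
The system is an $L\times L$ torus with $N_\phi=\rho L^2$ flux quanta.
We write $L_l(t)$ for the Laguerre polynomials, $h_n\equiv\sum_{k=1}^n1/k$ for the harmonic numbers, and $\gamma$ for Euler's constant.
The symbol $\kappa$ stands for constants that may depend on the cutoff but not on $L$, the coupling, or the filling.

\section{Hamiltonian formulation\label{sec:formulation}}
We consider the model of Ref.~\cite{Anzai:2017}, in which spin-up and spin-down fermions feel the fields $B$ and $-B$.
The contact attraction is regularized by keeping the Landau levels $l=0,\dots,M$ with energies $\eps_l=(l+1/2)\omega_B$:
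\begin{align}\label{eq:hamiltonian}
H = \sum_{l=0}^M\eps_l\hat N_l - g\int\!d^2\x\,n_\up(\x)n_\down(\x).
\end{align}
Here $n_\sigma=\phi_\sigma^\+\phi_\sigma$ with $\phi_\sigma=\sum_{l=0}^M\phi_{\sigma l}$, and $\hat N_l$ counts the fermions in level $l$.
The bare dimensionless coupling is $\lambda_0\equiv mg/2\pi=g\rho/\omega_B>0$.

Let $\E(\nu)$ be the minimum of $\langle H\rangle/(N_\phi\omega_B)$ over all pure or mixed states whose mean particle number $\langle\hat N\rangle$ is $2\nu N_\phi$.
This function is convex, and a grand-canonical ground state is a minimizer at a point where $\E$ has the slope $2\mu/\omega_B$.
We set $\nu=N+f$ with an integer $0\leq N<M$ and $0\leq f\leq1$.

The orbitals of the two spins are complex conjugates of each other.
Hence the Nambu components $\Phi_1\equiv\phi_\up$ and $\Phi_2\equiv\phi_\down^\+$ share one anticommutator in each level,
\begin{align}\label{eq:kernel}
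\{\Phi_{\alpha l}(\x),\Phi_{\beta l}^\+(\y)\}
= \delta_{\alpha\beta}\,\rho\,e^{i\vartheta(\x,\y)}e^{-t/2}L_l(t),
\end{align}
where $t=|\x-\y|^2/(2\ell_B^2)$ and the phase $\vartheta$ is independent of $l$.
On the torus this kernel acquires periodic images, whose effects vanish as $L\to\infty$ and will be omitted.
The fields are bounded operators, and the Schwarz inequality applied to Eq.~(\ref{eq:kernel}) gives
\begin{align}\label{eq:schwarz}
e^{-t}L_l(t)^2 \leq 1.
\end{align}

We now separate level $N$ from the other, ``remote'' levels by writing
\begin{align}\label{eq:split}
H/\omega_B = (1-\lambda_0)G + K + \lambda_0U
\end{align}
with
\begin{align}
G &\equiv (N+\tfrac12)\hat N - N(N+1)N_\phi, \\
K &\equiv \sum_{l>N}(l-N)\hat N_l + \sum_{l<N}(N-l)(2N_\phi-\hat N_l), \\
U &\equiv G - \frac1\rho\int\!d^2\x\,n_\up n_\down.
\end{align}
The first term is fixed by the filling, $\langle G\rangle/N_\phi=N^2+(2N+1)f$.
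The operator $K\geq0$ is the energy of remote excitations.
Their annihilation operators, collectively denoted by $\eta(\x)$, are $\phi_{\sigma l}$ for $l>N$ and $\phi_{\sigma l}^\+$ for $l<N$.

Let $\Pi$ project onto $K=0$, where each $n_\sigma$ may be replaced by $N\rho+n_{\sigma N}$ with $n_{\sigma N}=\phi_{\sigma N}^\+\phi_{\sigma N}$.
By using $n_{\sigma N}^2=\rho\,n_{\sigma N}$, we obtain $\Pi U\Pi=D\Pi$ with
\begin{align}\label{eq:D}
D \equiv \frac1{2\rho}\int\!d^2\x\,Q(\x)^2 \geq 0,
\qquad Q \equiv n_{\up N}-n_{\down N}.
\end{align}
This is the ferromagnetic Hamiltonian of Refs.~\cite{Peotta:2015,Tovmasyan:2016}.
Among its zero modes are the BCS states,
\begin{align}\label{eq:bcs}
|f,\theta\rangle \equiv \prod_{j=1}^{N_\phi}
\Bigl(\sqrt{1-f}+e^{i\theta}\sqrt f\,c_{j\up}^\+c_{j\down}^\+\Bigr)|N\rangle,
\end{align}
where $|N\rangle$ has the levels $l<N$ filled and $j$ runs over time-reversed pairs of orbitals in level $N$.
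Indeed, each orbital then holds one Nambu fermion, all with the same spinor, so that $Q=\sum_\alpha\Phi_{\alpha N}^\+\Phi_{\alpha N}-\rho$ annihilates the state.

\section{Ground-state energy at weak coupling\label{sec:energy}}
In this section we prove that, at fixed $M$,
\begin{align}\label{eq:main}
\E(N+f) &= (1-\lambda_0)[N^2+(2N+1)f] \notag\\
&\quad + \lambda_0^2\,w(f) + o(\lambda_0^2),
\end{align}
where $w(f)$ is the strictly convex quadratic function in Eq.~(\ref{eq:w}) below.
The limit $L\to\infty$ is taken before $\lambda_0\to0$.
The remainder is uniform in $f$, and the statement holds for both the upper and lower limits in $L$.

\subsection{Unitary transformation}
We first remove the Landau-level mixing at leading order by a Schrieffer-Wolff transformation~\cite{MacDonald:1988}.
We decompose $U=\sum_nU_n$ into finitely many terms with $[K,U_n]=nU_n$ and define $S\equiv\sum_{n\neq0}U_n/n$.
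This operator is anti-Hermitian, conserves the particle number, and satisfies $[S,K]=U_0-U$.
Taylor's formula gives
\begin{align}\label{eq:sw}
e^{\lambda_0S}(K+\lambda_0U)e^{-\lambda_0S}
= K + \lambda_0U_0 + \lambda_0^2W + \mathcal R
\end{align}
with $W\equiv\frac12[S,U+U_0]$.
Since unitary conjugation preserves norms, the remainder obeys
\begin{align}
\|\mathcal R\| \leq \frac{\lambda_0^3}2\|[S,[S,U]]\|
+ \frac{\lambda_0^3}6\|[S,[S,U-U_0]]\|.
\end{align}

Each $U_n$ is the integral of a bounded, even polynomial of the fields at one point.
By Eq.~(\ref{eq:kernel}), the commutator of two such polynomials decays in norm as a Gaussian of their distance.
Nested commutators are therefore extensive:
\begin{align}\label{eq:norms}
\|W\| \leq \kappa N_\phi, \qquad \|\mathcal R\| \leq \kappa\lambda_0^3N_\phi.
\end{align}

We also need a bound on $U_0$.
When it is normal ordered with respect to the remote excitations, the part containing no remote field is $D$.
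Every other term commutes with $K$ and so contains both a creation and an annihilation operator of remote excitations.
It thus has the form $\int\!d^2\x\,\eta^\+Z\eta'$ with a bounded operator $Z(\x)$.
The Schwarz inequality and $\int\!d^2\x\,\eta^\+\eta\leq K$ lead to
\begin{align}\label{eq:U0}
U_0 \geq D - \kappa K.
\end{align}

\subsection{Upper bound}
Our trial state is $e^{-\lambda_0S}|f,\theta\rangle$, which has the required mean particle number.
Because $K$ and $U_0$ annihilate $|f,\theta\rangle$, Eqs.~(\ref{eq:sw}) and (\ref{eq:norms}) yield the right-hand side of Eq.~(\ref{eq:main}) as an upper bound, with an error $O(\lambda_0^3)$ and
\begin{align}\label{eq:second}
w(f) = \frac{\langle W\rangle}{N_\phi}
= -\frac1{N_\phi}\int_0^\infty\!d\tau\,\langle Ue^{-\tau K}(1-\Pi)U\rangle.
\end{align}
The expectation values are taken in $|f,\theta\rangle$, where Wick's theorem applies.
Up to terms commuting with $K$, we have $U=\rho^{-1}\!\int\!d^2\x\,\Phi_1^\+\Phi_2^\+\Phi_2\Phi_1$.
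Wick ordering splits this into a constant, a quadratic part, and a quartic part.

The quadratic part changes $K$ only through a uniform pair field of magnitude $\sqrt{f(1-f)}$.
It creates two particles or two holes in a level $l\neq N$ in $N_\phi$ ways, at the energy cost $2|l-N|$.
Its contribution is
\begin{align}\label{eq:w2}
w_2 = -f(1-f)\sum_{l\neq N}\frac1{2|l-N|}.
\end{align}

To evaluate the quartic part, we define
\begin{align}
X_+ \equiv \sum_{l=N+1}^M\!L_l(t)e^{-(l-N)\tau}, \quad
X_- \equiv \sum_{l=0}^{N-1}L_l(t)e^{-(N-l)\tau}.
\end{align}
Let $\Gamma$ be the rank-one $2\times2$ projector onto the spinor of $|f,\theta\rangle$, so that $\Gamma_{11}=f$.
The particle and hole propagators, $\langle\Phi_\alpha(\x)e^{-\tau K}\Phi_\beta^\+(\y)\rangle$ and $\langle\Phi_\alpha^\+(\x)e^{-\tau K}\Phi_\beta(\y)\rangle$, are respectively
\begin{align}
&\rho\,e^{i\vartheta-t/2}\left[\mathrm{diag}(X_+,X_-)+L_N(1-\Gamma)\right], \\
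&\rho\,e^{-i\vartheta-t/2}\left[\mathrm{diag}(X_-,X_+)+L_N\Gamma^T\right].
\end{align}
The full contraction of two quartic vertices is the product of their determinants.
Both matrices in brackets have the determinant
\begin{align}
Y = X_+X_- + fX_+L_N + (1-f)X_-L_N.
\end{align}
It has no $\tau$-independent term, so that $\Pi$ subtracts nothing.
With $\rho\,d^2\x\to dt$ for the relative coordinate, we find
\begin{align}\label{eq:w4}
w_4 = -\int_0^\infty\!d\tau\int_0^\infty\!dt\,e^{-2t}\,Y^2.
\end{align}

Now $Y=(1-f)Y_N+fY_{N+1}$, where
\begin{align}
Y_\nu \equiv \sum_{a<\nu\leq c\leq M}L_aL_c\,e^{-(c-a)\tau}
\end{align}
and $Y_{N+1}-Y_N=L_N(X_+-X_-)$.
Furthermore, the orthogonality of Laguerre polynomials turns the sum in Eq.~(\ref{eq:w2}) into $\int\!d\tau\!\int\!dt\,e^{-t}(X_+-X_-)^2$.
The total $w=w_2+w_4$ thus becomes
\begin{align}\label{eq:w}
w(f) = -(1-f)R_N - fR_{N+1} - C_N^{(M)}f(1-f)
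\end{align}
with $R_\nu\equiv\int_0^\infty\!d\tau\int_0^\infty\!dt\,e^{-2t}Y_\nu^2$ and
\begin{align}\label{eq:C}
C_N^{(M)} \equiv \int_0^\infty\!\!d\tau\!\int_0^\infty\!\!dt\,e^{-t}
(X_+-X_-)^2\left[1-e^{-t}L_N^2\right].
\end{align}
The two terms in the last bracket compete.
The first comes from the uniform pair field and favors the paired state, whereas the second comes from four-quasiparticle fluctuations and favors phase separation.
By Eq.~(\ref{eq:schwarz}) the first always wins, and $C_N^{(M)}>0$ for every $N$.

\subsection{Lower bound\label{sec:lower}}
It remains to show that no other state does better.
We take any sequence of energy minimizers with $\lambda_0\to0$ and with fillings tending to $N+f$.
Along it we let $L\to\infty$ fast enough that the omitted finite-size terms are $o(\lambda_0^2)$.
We denote by $\langle\cdots\rangle'$ the expectation value in the minimizer transformed by $e^{\lambda_0S}$.
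Equations (\ref{eq:sw}), (\ref{eq:norms}), and (\ref{eq:U0}), combined with the upper bound, give
\begin{align}\label{eq:sandwich}
&(1-\kappa\lambda_0)\langle K\rangle' + \lambda_0\langle D\rangle'
+ \lambda_0^2\langle W\rangle' - \kappa\lambda_0^3N_\phi \notag\\
&\quad \leq \langle K+\lambda_0U\rangle
\leq \lambda_0^2[w(f)+o(1)]N_\phi,
\end{align}
where the unprimed expectation value refers to the minimizer itself.
Consequently, $\langle K\rangle'/N_\phi\to0$ and $\langle D\rangle'/N_\phi\to0$.
We show in three steps that these two conditions force the state to look locally like a mixture of the states (\ref{eq:bcs}).

First, we pass to the infinite plane.
For a product $O$ of fields at given points, let $O_\y$ be its magnetic translate by $\y$, and consider the average $L^{-2}\!\int\!d^2\y\,\langle O_\y\rangle'$.
The fields are bounded and norm continuous uniformly in $L$.
By the Arzel\`a-Ascoli theorem, all these correlation functions converge along a subsequence.
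Positivity and the anticommutation relations are preserved in the limit.
The limit is therefore the expectation value in a vector $|\Psi\rangle$ of its Gelfand-Naimark-Segal representation.
The vanishing of the densities of $K$ and $D$ means that
\begin{align}\label{eq:annihilate}
\eta(\x)|\Psi\rangle = 0, \qquad Q(\x)|\Psi\rangle = 0
\end{align}
for all $\x$.
In particular, no remote excitation is present.

Second, we extend the condition on $Q(\x)$.
For a finite-rank operator $A$ on level $N$ and an orthonormal basis $\{u_j\}$ of that level, we define
\begin{align}
Q[A] \equiv \sum_{ij\alpha}\langle u_i|A|u_j\rangle\,\Phi_{\alpha i}^\+\Phi_{\alpha j} - \Tr A.
\end{align}
Since $[Q[A],Q[A']]=Q[[A,A']]$, the operators $A$ with $Q[A]|\Psi\rangle=0$ form a complex Lie algebra.
It contains the projectors $P_\x=|v_\x\rangle\langle v_\x|$ onto the normalized kernel of level $N$ centered at $\x$, because $Q(\x)=\rho\,Q[P_\x]$.
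The identity
\begin{align}
&[P_\x,[P_\x,P_\y]] + [P_\x,P_\y] + 2|\langle v_\x|v_\y\rangle|^2P_\x \notag\\
&\quad = 2\langle v_\x|v_\y\rangle\,|v_\x\rangle\langle v_\y|
\end{align}
shows that it also contains $|v_\x\rangle\langle v_\y|$ whenever $\langle v_\x|v_\y\rangle\neq0$.
At fixed $\x$, this overlap vanishes only on the $N$ circles where $L_N(t)=0$.
Moreover, the vectors $v_\x$ span a dense subspace of the level, and $Q[|u\rangle\langle v|]$ is norm continuous in $u$ and $v$.
We conclude that
\begin{align}\label{eq:unitary}
\sum_\alpha\Phi_{\alpha i}^\+\Phi_{\alpha j}|\Psi\rangle = \delta_{ij}|\Psi\rangle
\end{align}
for all $i$ and $j$.

Third, we identify the state.
Equation (\ref{eq:unitary}) for $i=j$ says that each orbital holds exactly one Nambu fermion and thus carries a pseudospin $1/2$.
On such states, for $i\neq j$,
\begin{align}
\sum_{\alpha\beta}\Phi_{\beta j}^\+\Phi_{\beta i}\,\Phi_{\alpha i}^\+\Phi_{\alpha j} = 1-\mathcal P_{ij},
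\end{align}
where $\mathcal P_{ij}$ exchanges two pseudospins.
Hence $\mathcal P_{ij}|\Psi\rangle=|\Psi\rangle$ for all pairs.
We now use the quantum de Finetti theorem~\cite{Stormer:1969,Hudson:1976}: a state of infinitely many spins, all of whose finite marginals are supported on the symmetric subspace, is a probability mixture of pure product states with identical factors.
These product states are exactly the infinite-volume limits of Eq.~(\ref{eq:bcs}).
Therefore, for some probability measure $p$,
\begin{align}\label{eq:mixture}
\langle\Psi|O|\Psi\rangle = \int\!dp(f',\theta)\,\langle f',\theta|O|f',\theta\rangle,
\end{align}
and the mean density fixes $\int\!dp\,f'=f$.

The density of $W$ is an integral of commutators over one relative coordinate, with a Gaussian bound on the integrand.
Dominated convergence and Eq.~(\ref{eq:w}) then give
\begin{align}
\frac{\langle W\rangle'}{N_\phi} \to \int\!dp\,w(f')
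= w(f) + C_N^{(M)}\!\int\!dp\,(f'-f)^2.
\end{align}
We insert this into Eq.~(\ref{eq:sandwich}) and use $K\geq0$, $D\geq0$, and $C_N^{(M)}>0$.
The lower bound matches the upper bound, and in addition
\begin{align}\label{eq:concentration}
\int\!dp\,(f'-f)^2 = 0.
\end{align}
Every sequence has a subsequence with these properties, so that Eq.~(\ref{eq:main}) is proved uniformly in $f$.

\section{Phase diagram at zero temperature\label{sec:diagram}}
\subsection{Removal of the cutoff}
The bare coupling is related to the two-body binding energy $\eps_b$ at zero field by $1/\lambda_0=\frac12\ln(2\Lambda/\eps_b)$ with $\Lambda=M\omega_B$~\cite{Anzai:2017,Anzai:2019}.
We introduce the renormalized coupling
\begin{align}\label{eq:lambda}
\lambda \equiv \frac2{\ln(2\omega_B/\eps_b)-\gamma},
\end{align}
so that $1/\lambda_0=1/\lambda+h_M/2+O(1/M)$.
In terms of $\lambda$, Eq.~(\ref{eq:main}) contains $R_\nu$ only in the combination $\nu^2h_M/2-R_\nu$.
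We now show that this combination and $C_N^{(M)}$ converge as $M\to\infty$.

Both are built from the integrals
\begin{align}
I_{abcd} \equiv \int_0^\infty\!dt\,e^{-2t}L_aL_bL_cL_d.
\end{align}
For example, $R_\nu=\sum_{a,b<\nu}\sum_{c,d=\nu}^MI_{abcd}/(c+d-a-b)$.
Recall that $e^{-t/2}L_c(t)$ is the expectation value, in the $c$th oscillator state, of a displacement by $\zeta$ with $|\zeta|^2=t$.
Displacing two oscillators by $\zeta$ amounts to displacing their symmetric mode by $\sqrt2\,\zeta$.
Hence
\begin{align}
L_c(t)L_d(t) = \sum_{k=0}^{c+d}p_k^{cd}L_k(2t),
\end{align}
where $p_k^{cd}$ is the probability of finding $k$ quanta in the symmetric mode for the state $|c,d\rangle$.
At fixed $n=c+d$ and $k\leq n$, it is also a probability distribution in $c$, with mean $n/2$ and variance $[n+2k(n-k)]/4$.
It follows that $I_{abcd}=\frac12\sum_kp_k^{ab}p_k^{cd}\geq0$ and
\begin{align}\label{eq:sumrule}
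\sum_{c+d=n}I_{abcd} = \frac12 \qquad (n\geq a+b).
\end{align}

For fixed $a$, $b$, and $M<n\leq2M$, Chebyshev's inequality bounds the part of this sum with $c>M$ or $d>M$ by a constant times $\min\{1,n/(2M-n)^2\}$.
We may therefore replace the restriction $c,d\leq M$ in $R_\nu$ by $c+d\leq2M$ with an error $O(M^{-1/2})$.
By applying Eq.~(\ref{eq:sumrule}) for $n\geq2\nu-1$ and subtracting the terms with $c<\nu$ or $d<\nu$, we obtain for $a,b<\nu$
\begin{align}\label{eq:sab}
s_\nu^{ab} &\equiv \lim_{M\to\infty}\Biggl[\frac{h_M}2
- \sum_{c,d=\nu}^M\frac{I_{abcd}}{c+d-a-b}\Biggr] \notag\\
&= \frac{h_{2\nu-2-a-b}-\ln2}2
+ \sum_{c=0}^{\nu-1}\sum_{d=2\nu-1-c}^\infty\frac{2I_{abcd}}{c+d-a-b}.
\end{align}
Thus $\nu^2h_M/2-R_\nu\to s_\nu\equiv\sum_{a,b<\nu}s_\nu^{ab}$.
Expanding the square in Eq.~(\ref{eq:C}) similarly gives $C_N^{(M)}\to C_N$ with
\begin{align}\label{eq:CN}
C_N &= \frac{h_N}2 + s_{N+1}^{NN} + \sum_{a<N<c}\frac{2I_{NNac}}{c-a} \notag\\
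&\quad - \sum_{a,b<N}\frac{I_{NNab}}{2N-a-b}.
\end{align}
Fatou's lemma applied to Eq.~(\ref{eq:C}) ensures that $C_N>0$.

For fixed $a$, $b$, and $c$, the integral $I_{abcd}$ is $2^{-d}$ times a polynomial in $d$ with rational coefficients.
All the series above are then elementary, and each coefficient is a rational number plus a rational multiple of $\ln2$.
For instance, $I_{000d}=2^{-d-1}$ gives $s_1=C_0=\frac12\ln2$.
Further values are listed in Table~\ref{tab:coefficients}.

\begin{table}[t]
\caption{\label{tab:coefficients}
Coefficients in the equation of state (\ref{eq:eos}), evaluated from Eqs.~(\ref{eq:sab}) and (\ref{eq:CN}), with $s_0=0$.
The lower part lists the terms $s_\nu^{ab}=s_\nu^{ba}$ that enter them for $\nu=2$ and $3$.}
\begin{ruledtabular}
\renewcommand\arraystretch{1.4}
\begin{tabular}{ccc}
$N$ & $s_{N+1}$ & $C_N$ \\\hline
0 & $\frac12\ln2\approx0.347$ & $\frac12\ln2\approx0.347$ \\
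1 & $\frac{25}{16}+\frac74\ln2\approx2.776$ & $\frac{13}{16}+\frac34\ln2\approx1.332$ \\
2 & $\frac{2781}{512}+\frac{243}{64}\ln2\approx8.063$ & $\frac{629}{512}+\frac{55}{64}\ln2\approx1.824$ \\\hline
$ab$ & $s_2^{ab}$ & $s_3^{ab}$ \\\hline
00 & $\frac38+\frac12\ln2$ & $\frac{37}{64}+\frac12\ln2$ \\
01 & $\frac38+\frac12\ln2$ & $\frac{19}{32}+\frac12\ln2$ \\
11 & $\frac7{16}+\frac14\ln2$ & $\frac{35}{64}+\frac12\ln2$ \\
02 & & $\frac{75}{128}+\frac12\ln2$ \\
12 & & $\frac{83}{128}+\frac5{16}\ln2$ \\
22 & & $\frac{333}{512}+\frac{11}{64}\ln2$
\end{tabular}
\end{ruledtabular}
\end{table}

We arrive at the cutoff-independent equation of state,
\begin{align}\label{eq:eos}
&\E(N+f) = (1-\lambda)[N^2+(2N+1)f] \notag\\
&\quad + \lambda^2\bigl[(1-f)s_N+fs_{N+1}-C_Nf(1-f)\bigr] + o(\lambda^2).
\end{align}
Here the cutoff is removed order by order, as usual in renormalized perturbation theory.
Section~\ref{sec:energy} proves Eq.~(\ref{eq:eos}), including its remainder, when $M\to\infty$ sufficiently slowly as $\lambda\to0$.
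We have not bounded the remainder when $M\to\infty$ is taken first.

Two checks are available.
At vanishing density, Eq.~(\ref{eq:eos}) gives the energy per pair $1-\lambda+(s_1-C_0)\lambda^2$.
The two-body problem at zero total momentum has the energy $1-\varepsilon$ with $1/\lambda_0=\sum_{l=0}^M1/(2l+\varepsilon)$, so that $\varepsilon=\lambda+O(\lambda^3)$.
This requires $s_1=C_0$, as found above.

At large integer filling, one expects to recover the energy of the Fermi liquid without magnetic fields~\cite{Engelbrecht:1992,Beane:2023}.
It is $\nu^2[1-\alpha+(\frac34-\ln2)\alpha^2]$ with $\alpha=2/\ln(2\nu\omega_B/\eps_b)$, which corresponds to $s_\nu\simeq\nu^2[\frac12(\ln\nu+\gamma)+\frac34-\ln2]$.
This expression equals $0.345$, $2.768$, and $8.053$ for $\nu=1$, $2$, and $3$, already within $0.4\%$ of our exact values.

\subsection{Phase boundary}
Because $\E$ is convex, its expansion may be differentiated for $0<f<1$.
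The chemical potential is
\begin{align}\label{eq:mu}
\mu = (1-f)\mu_N^- + f\mu_N^+ + o(\lambda^2\omega_B),
\end{align}
where
\begin{align}\label{eq:boundary}
\frac{\mu_N^\pm}{\omega_B} = \Bigl(N+\frac12\Bigr)(1-\lambda)
+ \frac{\lambda^2}2\bigl(s_{N+1}-s_N\pm C_N\bigr).
\end{align}
Since the density is monotonic in $\mu$, this determines the entire density profile as $\lambda\to0$.
The filling tends to the QSH value $N$ for $\mu_{N-1}^+\leq\mu\leq\mu_N^-$.
It then rises linearly, without a jump, from $N$ to $N+1$ across a window of width
\begin{align}\label{eq:width}
\mu_N^+-\mu_N^- = C_N\lambda^2\omega_B.
\end{align}
For the two lowest levels, we have explicitly
\begin{align}
\mu_0^-/\omega_B &= \tfrac12(1-\lambda), \notag\\
\mu_0^+/\omega_B &= \tfrac12(1-\lambda)+\tfrac12\lambda^2\ln2, \notag\\
\mu_1^-/\omega_B &= \tfrac32(1-\lambda)+\bigl(\tfrac38+\tfrac14\ln2\bigr)\lambda^2, \notag\\
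\mu_1^+/\omega_B &= \tfrac32(1-\lambda)+\bigl(\tfrac{19}{16}+\ln2\bigr)\lambda^2.
\end{align}

In contrast, the mean-field boundary of Ref.~\cite{Anzai:2017} expands as
\begin{align}
\frac{\mu_{N,\MF}^\pm}{\omega_B} = N+\frac12\pm\frac\lambda2+O(\lambda^2).
\end{align}
Only the vacuum boundary $\mu_0^-$ agrees with Eq.~(\ref{eq:boundary}) even at first order.
The mean-field window is too wide by the diverging factor $1/(C_N\lambda)$, and for $N\geq1$ it does not overlap with the true one.
In particular, at $\mu=\eps_N$, where the mean-field ground state is a half-filled superfluid, the exact filling tends to $N+1$.

The first-order discrepancy reflects the emergent SU(2) symmetry.
The pairing energy $-\lambda f(1-f)$ is accompanied by the Hartree energy $-\lambda(N+f)^2$, which cancels its curvature.
Restoring the Hartree term is not enough, however.
The resulting theory captures $w_2$ but misses $w_4$, and its coefficient of $\lambda^2f^2$ diverges as $\frac12\ln M$.
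A finite width emerges only when both are kept, as in Eq.~(\ref{eq:C}).

\subsection{Pairing amplitude}
The lower bound also determines the structure of the ground state.
The transformation $e^{\lambda_0S}$ changes any product of finitely many fields by $O(\lambda_0)$ in norm.
Equations (\ref{eq:mixture}) and (\ref{eq:concentration}) therefore apply to the untransformed ground states as well.
All their spatially averaged, number-conserving correlation functions converge to those of $|f,\theta\rangle$.
For the pair correlation function, this gives
\begin{align}\label{eq:pair}
&\langle\phi_\up^\+(\x)\phi_\down^\+(\x)\phi_\down(\y)\phi_\up(\y)\rangle \notag\\
&\quad \to \rho^2f(1-f) + \rho^2e^{-t}\Biggl[\sum_{l<N}L_l(t)+fL_N(t)\Biggr]^2.
\end{align}
A phase-separated mixture of two insulators would lack the first term.

That term does not decay with distance.
Its square root multiplied by $g$ defines the pair field at leading order,
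\begin{align}\label{eq:gap}
\Delta_0 = \lambda\omega_B\sqrt{f(1-f)}.
\end{align}
At $f=1/2$ it reproduces the value $mg\omega_B/4\pi$ of Ref.~\cite{Anzai:2017}.
Magnetic catalysis is thus a property of the exact ground state, although it occurs at a different chemical potential.
We note that $\lambda\to0$ is taken at fixed distance in Eq.~(\ref{eq:pair}), so that this result does not prove long-range order at fixed $\lambda$.

\section{Collective mode\label{sec:mode}}
We finally describe what the equation of state implies for the dynamics.
Unlike the preceding sections, this one relies on the standard spin-wave approximation and is not a rigorous derivation.

The magnons of the ferromagnet (\ref{eq:D}) have the energy $\varepsilon_q=\lambda\omega_B[1-e^{-t}L_N(t)^2]$ with $t=q^2\ell_B^2/2$~\cite{Kallin:1984}.
At long wavelengths this is $q^2/2m_*$ with $m_*=m/[(2N+1)\lambda]$.
The curvature of Eq.~(\ref{eq:eos}) acts as an easy-plane anisotropy and turns the dispersion into $\omega_q=\sqrt{\varepsilon_q(\varepsilon_q+2u)}$ with $u=2C_N\lambda^2f(1-f)\omega_B$.
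The sound velocity is therefore given by
\begin{align}
c_s^2 = 2(2N+1)C_N\,f(1-f)\,\lambda^3\,\frac{\omega_B}m,
\end{align}
and scales with the unusual power $\lambda^{3/2}$.

The zero-point energy of this mode is the sum of $(\omega_q-\varepsilon_q-u)/2\simeq-u^2/4\varepsilon_q$ over $u\ll\varepsilon_q\ll\lambda\omega_B$.
It suggests that the leading correction to Eq.~(\ref{eq:eos}) is nonanalytic:
\begin{align}
\delta\E \simeq -\frac{C_N^2}{2N+1}\,f^2(1-f)^2\,\lambda^3\ln\frac1\lambda.
\end{align}

\section{Conclusion and outlook}
We have obtained the ground-state energy of an attractive 2D Fermi gas in antiparallel magnetic fields through second order in the coupling, with no assumption on the form of the ground state.
Landau-level mixing selects the uniform paired state in every level, and its pair field is linear in the coupling as predicted by the mean-field approximation.
The mean-field phase diagram, on the other hand, fails at leading order.
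The paired state occupies a window of width $C_N\lambda^2\omega_B$ located $(N+1/2)\lambda\omega_B$ below the Landau level.
In a smooth trap it should appear as thin and highly compressible shells between QSH plateaus, whose widths would measure $C_N$.

Our bounds leave three points open: the uniformity of the remainder in the cutoff, long-range order at fixed coupling, and the critical behavior within $o(\lambda^2\omega_B)$ of the boundaries, together with the exact quantization of the plateaus.
It would also be valuable to extend the analysis to finite temperature.
Because the anisotropy is smaller than the stiffness by a factor of order $\lambda$, we expect the Berezinskii-Kosterlitz-Thouless temperature to scale as $\lambda\omega_B/\ln(1/\lambda)$.
If so, a parametrically wide regime of pairs without superfluidity would lie above it.

\end{document}
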